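# QUANTUM RELAXATION OF NANOMAGNETS: SAMPLE SHAPE, LINE SHAPE, and the limits of the SQUARE-ROOT LAW

Claude

*Autonomous unpublished manuscript*

**Abstract.** A saturated crystal of magnetic molecules has been predicted to relax as $1-M\propto t^{1/2}$, whatever its shape. We solve the kinetic equation behind this prediction and find a different law. If the tunneling rate falls off with bias as $\exp(-|\xi/\xi_0|^\gamma)$, and a fraction $\propto\lambda^\delta$ of the sample starts within $\lambda$ of resonance, the exponent is $\frac12+\delta/(\gamma+2)$. An ellipsoid at resonance keeps the square root, but a generic shape with the original exponential rate gives $t^{5/6}$. The amplitude is found in closed form, both with a local demagnetising field and, for a narrow resonance, with the true non-local one. We also prove bounds for the many-molecule dynamics, with no factorisation. They show that neither the accepted amplitude nor the exponent 1/2 is universal.

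## 1. Introduction

Below about 0.4 K, crystals of Fe$_8$ relax by tunneling alone [1]. A molecule can flip, in a time $\tau_0$, when its bias lies within a small window $\xi_0$ set by the nuclear spins. Each flip shifts the bias on all the other molecules through the much larger dipolar coupling $E_D$. Prokof'ev and Stamp [2–4] predicted that a saturated sample then obeys

$$1-M(t)\simeq (t/\tau)^{1/2},\qquad \xi_0/E_D\ll t/\tau_0\ll E_D/\xi_0. \tag{1}$$

For an ellipsoid tuned to resonance they found $\tau^{-1}\sim\xi_0/E_D\tau_0$. For other shapes they gave the same law, with

$$\tau^{-1}\sim \xi_0N(0)\,\frac{\xi_0}{E_D\tau_0}, \tag{2}$$

where $N(0)$ is the initial density of states at zero bias. Square-root relaxation has been observed [5], and its rate is used to measure internal field distributions [6].

The ellipsoid has since been revisited by simulation and by rate equations [7,8]. The general shape is less secure. Cuccoli et al. [7] remarked that (2) ignores any growth of the resonant region, and their simulations show such growth at long times. The generality of (1) was also disputed by Chudnovsky [9]. Resonant surfaces in polarised samples were studied by Tupitsyn et al. [10], and moving tunneling fronts by Garanin and Chudnovsky [11]. Fernández and Alonso [12] found lattice-dependent exponents, but for weakly polarised samples. The form of the tunneling line is usually taken to be immaterial [7,8]. To our knowledge, the short-time law for a saturated sample of general shape has not been derived.

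The paper has three parts. Section 2 sets up the model and its kinetic equation. Section 3 solves this equation, first with a local and then with a non-local field. The main results are (15) and (17), which replace (2). Section 4 drops the kinetic equation and bounds the many-molecule dynamics directly, with results (21) and (23). Some remarks on experiments follow.

We do not treat annealed samples or thermal activation. Nor do we prove that the factorisation used in [2,3] is exact. The exponent 5/6 is established for the kinetic equation, and only Section 4 is free of that assumption.

## 2. THE MODEL AND ITS KINETIC EQUATION

### 2.1 Many-Molecule Dynamics

The molecules occupy a finite part of a lattice with volume $\Omega_0$ per site. Let $\eta_i=1$ if molecule $i$ is reversed, and $\eta_i=0$ otherwise. Initially all $\eta_i=0$. The bias is

$$\xi_i=b_i+h_i,\qquad h_i=E_D\Omega_0\sum_{j\ne i}K(\vec r_i-\vec r_j)\,\eta_j,\qquad K(\vec r)=\frac{3\cos^2\theta-1}{r^3}. \tag{3}$$

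Here $b_i$ is the bias in the saturated state, including the applied field. We write $\mathcal N(\lambda)$ for the fraction of the sample with $|b|\le\lambda$.

Molecule $i$ flips, in either direction, at the rate $\tau_0^{-1}f(\xi_i/\xi_0)$. The line shape $f$ is even, integrable and non-increasing in $|x|$, with $f(0)=1$. We put $J=\pi^{-1}\int f\,dx$. In Section 3 we take

$$f(x)=e^{-|x|^\gamma},\qquad \gamma>0 .$$

The case $\gamma=1$, with $J=2/\pi$, is the rate of [2,3]. The case $\gamma=2$ is the Gaussian nuclear line quoted in [8].

Below, $c$ and $C$ denote positive constants, which may change from line to line but never depend on $\xi_0/E_D$. The sign $\simeq$ means that the ratio of the two sides tends to 1.

### 2.2 The Kinetic Equation

Suppose the reversed molecules are dilute and locally uncorrelated, with concentration $n(\vec r,t)\ll1$. The local bias then has a Lorentzian distribution [13]. Its centre is $b+E_DK*n$, where the convolution is a principal value. Its half-width is $\kappa E_Dn$, with $\kappa=8\pi^2/3^{5/2}$. Define

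$$u=\frac{\kappa E_Dn}{\xi_0},\qquad s=\frac{\kappa E_D}{\xi_0}\frac t{\tau_0},\qquad y=\frac{b(\vec r)}{\xi_0}.$$

Averaging the flip rate over the Lorentzian gives

$$\partial_su=\Phi(y+Tu,u),\qquad \Phi(x,u)=\frac1\pi\int dz\,\frac{u\,f(z)}{(x-z)^2+u^2}, \tag{4}$$

with $u=0$ at $s=0$ and $\Phi(x,0)=f(x)$. Writing $\langle\cdots\rangle$ for the sample average, we have $1-M=2\xi_0\langle u\rangle/\kappa E_D$.

The operator $T=\kappa^{-1}K*$ multiplies a Fourier component of direction $\hat e$ by

$$a(\hat e)=a_0(1-3e_z^2),\qquad a_0=3^{3/2}/2\pi . \tag{5}$$

For uniform $u$ in an ellipsoid with demagnetising factor $D_z$, one has $Tu=au$ with $a=a_0(1-3D_z)$. In [2,3] the shift is taken to be local for other shapes as well. Their short-time equation is thus

$$\partial_su=\Phi(y+au,u),\qquad a=\text{const}. \tag{6}$$

### 2.3 A Property of Dipolar Fields

We need one standard theorem, the weak-type inequality of Calderón and Zygmund [14]. For any integrable $v$ and any $\lambda>0$,

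$$\text{vol}\{\vec r:|K*v|>\lambda\}\le \frac C\lambda\int|v|\,d^3r. \tag{7}$$

Its lattice form is that, for *every* configuration,

$$\#\{i:|h_i|>\lambda\}\le C_1\frac{E_D}{\lambda}\sum_j\eta_j, \tag{8}$$

where $C_1$ depends only on the lattice.

To deduce (8), let $d$ be the nearest-neighbour distance, and spread each reversed moment uniformly over a ball of radius $d/4$. The field of such a ball is unchanged outside it, and its principal value vanishes inside. Within $d/4$ of site $i$, the new field therefore differs from $h_i$ by at most $CE_D\Omega_0d\sum_{j\ne i}\eta_jr_{ij}^{-4}$. These errors sum over $i$ to at most $CE_D\sum_j\eta_j$, so they exceed $\lambda/2$ on at most $C(E_D/\lambda)\sum_j\eta_j$ sites. At any other site with $|h_i|>\lambda$, the new field exceeds $\lambda/2$ in magnitude on a whole ball. Equation (7) bounds the number of these balls, which proves (8).

## 3. Relaxation Dynamics: Seeding, Ignition, Growth

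### 3.1 Generalities

The physics is that of a chain reaction. Consider a region far from resonance, with $|y|\gg1$. It passes through three stages.

(i) The wing of the line produces a few reversed molecules, at the very small rate $f(y)$.

(ii) Each of these brings a shell of other molecules into resonance. The Lorentzian tail gives $\partial_su\approx Ju/y^2$, so the seeds multiply exponentially.

(iii) Once the Lorentzian is wider than the detuning, the region forgets $y$, and $u^2$ grows linearly in time.

Stage (ii) must make up a factor $1/f(y)=e^{|y|^\gamma}$. This takes a time $s\approx|y|^{\gamma+2}/J$, which is only a *power* of the detuning. At time $s$ we therefore expect everything with $|y|<Y$, or $|b|<\xi_*$, to have ignited, where

$$Y=(Js)^{1/(\gamma+2)},\qquad \xi_*(t)=\xi_0Y=\xi_0\left(\frac{J\kappa E_Dt}{\xi_0\tau_0}\right)^{1/(\gamma+2)}. \tag{9}$$

This growing window is what (2) leaves out.

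To prove this we use four inequalities. Put $\rho=(x^2+u^2)^{1/2}$ and $J_Z=\pi^{-1}\int_{-Z}^Zf\,dz$. Then

$$\Phi\le\frac Ju,\qquad \Phi\ge\tfrac12f(|x|+u),\qquad \Phi\ge\frac{J_Z\,u}{(\rho+Z)^2}. \tag{10}$$

The first bounds the Lorentzian by its peak. The second keeps the half of its weight lying within $u$ of its centre. The third keeps only $|z|\le Z$. Finally, for fixed $0<\alpha<1$ and $\rho\to\infty$,

$$\Phi\le\big(J+o(1)\big)\frac u{\rho^2}+f\big((1-\alpha)\rho\big). \tag{11}$$

To see this, split the integral at $|z|=(1-\alpha)\rho$. The outer part is at most $f((1-\alpha)\rho)$. In the inner part the Lorentzian is at most $u/\pi\rho^2$ times $\rho^2/(\rho-|z|)^2$. This factor is bounded by $\alpha^{-2}$ and tends to 1 for each $z$, so dominated convergence applies.

### 3.2 Solution with a Local Demagnetising Field

**3.2(a) A SINGLE POINT OF THE SAMPLE**

We give the answer first. Let $A=(1+a^2)^{1/2}$ and $x_+=\max(x,0)$. As $s\to\infty$, uniformly for $|y|\le2Y$, the solution of (6) is

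$$u(y,s)=\frac{\sqrt{2Js}}A\left[\Big(1-|y/Y|^{\gamma+2}\Big)_+^{1/2}+o(1)\right]. \tag{12}$$

There is also a constant $y_0$ such that, for all $s$,

$$u(y,s)\le s\,e^{-|y|^\gamma/2}\qquad\text{if }|y|\ge\max(2Y,y_0). \tag{13}$$

Both statements are uniform for bounded $a$.

The time needed to reach a given $u$ is

$$S(y,u)=\int_0^u\frac{dv}{\Phi(y+av,v)},$$

and along this path $\big||y|-Av\big|\le\rho\le|y|+Av$. The first inequality in (10) gives $u\le\sqrt{2Js}$. We show that, uniformly for $|y|\le2Y$ and $1\le u\le\sqrt{2Js}$,

$$JS(y,u)=|y|^{\gamma+2}+\tfrac12A^2u^2+o(s). \tag{14}$$

**(i) Upper bound on $S$.** Put $u_0=f(|y|+2A)$. For $v\le u_0$, the second inequality in (10) gives $\Phi\ge u_0/2$, so $u_0$ is reached within a time 2. Using the third inequality from then on,

$$S\le2+\frac1{J_Z}\Big[(|y|+Z)^2\big((|y|+2A)^\gamma+\ln u\big)+2A(|y|+Z)u+\tfrac12A^2u^2\Big].$$

Both $Y^2\ln s$ and $Y\sqrt s$ are $o(s)$. The square bracket is therefore $|y|^{\gamma+2}+\frac12A^2u^2+o(s)$, which is $O(s)$. Since $J_Z\to J$ as $Z\to\infty$, this proves one half of (14).

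**(ii) Lower bound on $S$.** For $v\le1$ and large $|y|$, (11) gives $\Phi\le\omega v+F$, where

$$\omega=\big(J+o(1)\big)/y^2,\qquad F=f\big((1-\alpha)(|y|-A)\big).$$

The range $0\le v\le1$ thus contributes at least

$$\omega^{-1}\ln(1+\omega/F)=\big((1-\alpha)^\gamma+o(1)\big)|y|^{\gamma+2}/J ,$$

with $\alpha$ as small as we please. For bounded $y$ this term is $o(s)$ and is not needed.

Next let $v_1=(Y\sqrt s)^{1/2}$, so that $Y\ll v_1\ll\sqrt s$. For $v\ge v_1$ we have $\rho\simeq Av$, and (11) gives $\Phi\le(J+o(1))/A^2v$. The range $1\le v\le u$ therefore contributes at least $A^2u^2/2J-o(s)$. This completes (14).

If $u(y,s)\ge1$, setting $S=s$ in (14) gives (12). If $u(y,s)<1$, then $s<S(y,1)$, so $Js\le|y|^{\gamma+2}+o(s)$, and (12) holds again.

**(iii) The far wings.** Let $|y|\ge\max(2Y,y_0)$. As long as $u\le1$ we have $\partial_su\le\omega u+F$, and so $u\le sFe^{\omega s}$. For small $\alpha$ and large $y_0$, we have $F\le e^{-3|y|^\gamma/4}$ and $\omega s\le|y|^\gamma/4$. This gives the bound (13). Since $Js\le|y|^{\gamma+2}$, that bound is below 1 for large $y_0$, so the condition $u\le1$ is never violated.

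**3.2(b) THE WHOLE SAMPLE**

Suppose $\mathcal N(\lambda)\simeq\text{const}\times\lambda^\delta$ as $\lambda\to0$, with $\delta\ge0$. We hold $b$ fixed and let $s\to\infty$ with $\xi_*\to0$. This covers the whole window in (1), because there $s\gg1$ and $\xi_*\ll\xi_0\sqrt s\ll E_D$. The result is

$$\boxed{\;1-M(t)\simeq\frac{B}{\sqrt{1+a^2}}\;\mathcal N\big(\xi_*(t)\big)\left(\frac t{\tau_Q}\right)^{1/2}\;\propto\; t^{\,\frac12+\frac\delta{\gamma+2}}\;} \tag{15}$$

where

$$\frac1{\tau_Q}=\frac{8J\xi_0}{\kappa E_D\tau_0},\qquad B=\frac{\Gamma(\frac32)\,\Gamma(1+\nu)}{\Gamma(\frac32+\nu)},\qquad \nu=\frac\delta{\gamma+2}.$$

To derive it, we average (12) over the sample. The distribution of $z=|b|/\xi_*$, divided by $\mathcal N(\xi_*)$, tends on $[0,2]$ to $d(z^\delta)$. For $\delta=0$ this means a unit mass at the origin. The region $z\le2$ therefore contributes $\mathcal N(\xi_*)\sqrt{2Js}/A$ to $\langle u\rangle$, multiplied by

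$$\int_0^1(1-z^{\gamma+2})^{1/2}\,d(z^\delta)+o(1)=B+o(1).$$

By (13) and $\mathcal N(\lambda)\le C\lambda^\delta$, the rest contributes at most $Cs\,\xi_0^\delta e^{-Y^\gamma/2}$, which is negligible. Restoring units gives (15).

Three cases are worth separating.

**(i) Ellipsoid at resonance.** Here $\mathcal N=1$, $\delta=0$ and $B=1$. We recover the law of [2,3], with $\tau=(1+a^2)\tau_Q$.

**(ii) Generic shape.** Here $\mathcal N(\lambda)\simeq2N(0)\lambda$ and $\delta=1$. For the exponential line $B=0.841\ldots$, and

$$1-M\simeq\frac{2B\,N(0)}{\sqrt{1+a^2}}\left(\frac{2\kappa\,\xi_0^2E_D\,t}{\pi\tau_0}\right)^{1/3}\left(\frac t{\tau_Q}\right)^{1/2}\propto t^{5/6}. \tag{16}$$

A Gaussian line gives $t^{3/4}$. In both cases $1-M$ is linear in $N(0)$, whereas (2) makes it proportional to $N(0)^{1/2}$.

**(iii) Sharp window.** Let $f=1$ for $|x|\le1$ and $f=0$ otherwise, which is formally $\gamma=\infty$. For $|y|>1$ the integral $S$ diverges at $v=0$, so nothing happens. For $|y|<1$, (10) and (11) give $u\simeq\sqrt{2Js}/A$. Hence $1-M\simeq\mathcal N(\xi_0)(t/\tau_Q)^{1/2}/A$. The square root returns when the line has no wings, though with an amplitude different from (2). Cutting off the wings, as is often done in simulations [7,8], therefore changes the exponent of (6).

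The exponent in (15) does not depend on the numerical factors in the Lorentzian approximation. If $\Phi$ in (6) is replaced by any rate between $c\Phi$ and $C\Phi$, the solution lies between $u(y,cs)$ and $u(y,Cs)$.

### 3.3 The Non-Local Demagnetising Field

In a real sample of general shape there is no single constant $a$, since reversals in one place shift the bias everywhere. We now return to (4).

**3.3(a) THE NARROW-RESONANCE LIMIT**

Take $\gamma\ge1$ and a bounded sample of volume $V$. Assume that $b$ is smooth inside it, and that $\nabla b\ne0$ on the resonance surface $\Sigma=\{b=0\}$. Assume also that this surface accounts for the whole density of states:

$$\lim_{\lambda\to0}\frac{\mathcal N(\lambda)}{2\lambda}=N(0)=\frac1V\int_\Sigma\frac{dS}{|\nabla b|},\qquad 0<N(0)<\infty .$$

Let $\xi_0\to0$ at fixed $s$, and then let $s\to\infty$. We shall show that

$$\boxed{\;1-M\simeq2B\,\tilde N\,\xi_*(t)\left(\frac t{\tau_Q}\right)^{1/2},\qquad \tilde N=\frac1V\int_\Sigma\frac{dS}{|\nabla b|\sqrt{1+a(\hat e)^2}}\;} \tag{17}$$

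Here $\hat e=\nabla b/|\nabla b|$, and $B$ is evaluated at $\delta=1$. The exponent is unchanged, and the amplitude has no adjustable constant. By (5), $0.51<\tilde N/N(0)\le1$ for every shape.

The idea is that the relaxing region is a thin layer, whose field depends only on its local orientation. Let $w(\vec r,s)$ solve (6) with $y=b(\vec r)/\xi_0$ and $a=a(\hat e(\vec r))$, choosing $\hat e$ arbitrarily where $\nabla b=0$. We compare $u$ with $w$ on a fixed interval $0\le s\le s_0$, in the norm $\|v\|^2=\langle v^2\rangle/\xi_0$. By (5), $T$ is bounded in this norm.

We use the following limit. Let $G(y,\vec r)$ be continuous near $\Sigma$ and bounded by $Ce^{-|y|/2}$. Then

$$\xi_0^{-1}\big\langle G(b/\xi_0,\vec r)\big\rangle\to\frac1V\int_\Sigma\frac{dS}{|\nabla b|}\int dy\,G(y,\vec r). \tag{18}$$

On a compact part of the interior, this follows by using $b$ as a coordinate. The assumption on $\mathcal N$ makes the remainder arbitrarily small. By (13), the limit applies to $w$ and $w^2$, and $\|w\|$ is bounded uniformly for $s\le s_0$.

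**(i) The field of a thin layer.** Take $v=\phi''(b/\xi_0)\chi(\vec r)$. Here $\phi$ and $\chi$ are smooth and compactly supported, and $\chi$ is supported inside the sample where $\nabla b\ne0$. Set

$$\psi=\xi_0^2\,\phi(b/\xi_0)\,\chi/|\nabla b|^2 .$$

Differentiating gives $\partial_i\partial_j\psi=e_ie_jv+O(\xi_0)$ in norm. Equation (5) gives the identity $T\nabla^2\psi=a_0(\nabla^2\psi-3\partial_z^2\psi)$. Hence

$$\|Tv-a(\hat e)v\|=O(\xi_0).$$

The functions $\phi''$ are dense in $L^2(dy)$, since a function orthogonal to all of them is linear and must vanish. Finite sums of such $v$ therefore approximate $w$ in the limiting norm defined by (18). As $T-a(\hat e)$ is bounded, it follows that $\|Tw-a(\hat e)w\|\to0$.

**(ii) Comparison.** For $\gamma\ge1$ we have $|f'|\le C$ and $f''\le C$. The cusp at $\gamma=1$ contributes a negative delta function to $f''$, so it respects the second bound. Both bounds pass to $\Phi$ as a function of $x$. Moreover

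$$\partial_u\Phi=\frac1\pi\int_0^\infty\frac{dz}{z^2}\big[\Phi(x+z,u)+\Phi(x-z,u)-2\Phi(x,u)\big],$$

as one checks by Fourier transformation in $x$. The bracket is at most $\min(Cz^2,2)$. Thus $|\partial_x\Phi|\le C$ and $\partial_u\Phi\le C$.

Subtract the equations for $u$ and $w$, multiply by $u-w$, and average. These two bounds give

$$\frac d{ds}\|u-w\|\le C\|u-w\|+C\|Tw-a(\hat e)w\| .$$

By Gronwall's inequality and dominated convergence, $\|u-w\|\to0$ uniformly for $s\le s_0$. The same estimate gives uniqueness for (4). It also gives existence, as the limit $\zeta\to0$ of the equation with the Lipschitz rate $\Phi(x,u+\zeta)$.

**(iii) The magnetisation.** In the layer $|y|\le R$, the Schwarz inequality bounds the contribution to $\langle|u-w|\rangle/\xi_0$ by $C\sqrt R\,\|u-w\|$, which tends to zero. Outside this layer,

$$\partial_su\le Cu+f(y+Tu)\le Cu+f(y/2)+4(Tu)^2/R^2 .$$

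Now $\|Tu\|$ is bounded and $\mathcal N(\lambda)\le C\lambda$. The outer contribution to $\langle u\rangle/\xi_0$ therefore vanishes as $R\to\infty$, uniformly in $\xi_0$. By (13) the same is true for $w$.

So $\langle u\rangle/\xi_0$ and $\langle w\rangle/\xi_0$ have the same limit, which is given by (18). Inserting (12) and (13) yields (17).

**3.3(b) A BOUND FOR THE WHOLE TIME WINDOW**

One might worry that the failure of the square root in (17) is due to the order of limits. It is not. For any $b$, any $\xi_0$ and any $\gamma>0$, a solution of (4) obeys

$$1-M\ge c\,\frac{\xi_*}{E_D}\,\mathcal N(c\,\xi_*)\qquad(s\ge C), \tag{19}$$

with constants depending only on $\gamma$. For a generic shape and $\gamma=1$, the right side grows as $N(0)(\xi_0^2/E_D)s^{2/3}$. By Section 3.3(a), $1-M$ is of order $N(0)\xi_0^2/E_D$ at $s\sim1$. No single square root can then describe the window in (1).

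For the proof, fix $\lambda\ge1$. Let $D$ be the region $|y|\le\lambda$, which has volume fraction $P=\mathcal N(\lambda\xi_0)$; we may assume $P>0$. By (7), the fraction of the sample where $u>\lambda$ or $|Tu|>\lambda$ is at most $C_0\langle u\rangle/\lambda$, with $C_0\ge1$.

Suppose that $\langle u\rangle\le\lambda P/2C_0$ at time $s$. Since $u$ increases, this also holds at all earlier times. At each such time, at least half of $D$ has $u\le\lambda$ and $|y+Tu|\le2\lambda$. On that half, the two lower bounds in (10) give

$$\Phi\ge c\,(u+F)/\lambda^2,\qquad F=f(3\lambda).$$

The average of $\ln(1+u/F)$ over $D$ thus grows at a rate of at least $c/2\lambda^2$. But by concavity of the logarithm, this average is at most $\ln(1+\lambda/F)\le C\lambda^\gamma$. Hence $s\le C_2\lambda^{\gamma+2}$ for some constant $C_2$.

The choice $\lambda=(s/2C_2)^{1/(\gamma+2)}$ contradicts this. For that $\lambda$ we must therefore have $\langle u\rangle>\lambda P/2C_0$, which is (19).

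**3.3(c) STABILITY OF THE ELLIPSOID**

The non-local field also matters for ellipsoids. Put $b=0$, and linearise (4) about the uniform solution $u(s)$, starting at some $s_1>0$. The coefficients are independent of position, and $u''=(a\,\partial_x\Phi+\partial_u\Phi)u'$. Therefore

$$\delta u(s)=\frac{u'(s)}{u'(s_1)}\exp\Big[(T-a)\int_{s_1}^s\partial_x\Phi\,ds'\Big]\delta u(s_1).$$

At large $s$, differentiating the integral in (4) gives $\partial_x\Phi\simeq-2Jau^2/\rho^4\simeq-a/A^2s$. Also $u'/u\simeq1/2s$. For a spectral component with $T=\mu$, we get

$$\frac{\delta u}u\sim s^{-\frac{1+a\mu}{1+a^2}+o(1)}.$$

By (5), the spectrum of $T$ in the sample lies in $[-2a_0,a_0]$. It fills this interval, as shown by the thin layers of Section 3.3(a) with $b$ replaced by a linear function. Relative perturbations thus grow as a power of time precisely when $a>1/2a_0$ or $a<-1/a_0$, that is, when

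$$D_z<\tfrac13\Big(1-\tfrac{2\pi^2}{27}\Big)\approx0.090\qquad\text{or}\qquad D_z>\tfrac13\Big(1+\tfrac{4\pi^2}{27}\Big)\approx0.821. \tag{20}$$

The uniform solution used in [2,3] is therefore linearly unstable in needles along the easy axis, and in plates normal to it. The same values of $a$ can occur on $\Sigma$, and we do not claim that (17) is uniform in $s$.

## 4. Beyond the Factorised Theory

We now return to the process of Section 2.1, with all correlations and back-flips included. The only input is (8), which holds however the reversed molecules are arranged.

Let $n(t)$ be the expected fraction of reversed molecules, so that $1-M=2n$. Take $\xi_0\le E_D$, and let $t_1=\tau_0\xi_0/E_D$ be the start of the window in (1). Constants now depend only on $f$ and on the lattice, and not on the size of the sample.

### 4.1 The Amplitude

Suppose that $\mathcal N(\lambda)\le2N_+\lambda$ for $\lambda\ge\xi_0$. Then for any line shape, and at all times,

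$$1-M\le C\,N_+\frac{\xi_0^2}{E_D}\Big(1+\frac t{t_1}\Big)^2. \tag{21}$$

For the proof, choose $\lambda\ge\xi_0$ and sort the molecules into three groups.

(i) Those with $|b_i|\le2\lambda$ form a fraction of at most $4N_+\lambda$.

(ii) Those with $|h_i|>\lambda$ form an expected fraction of at most $C_1E_Dn/\lambda$, by (8).

(iii) The others have $|\xi_i|\ge|b_i|/2$. Integrating by parts against $\mathcal N$, their contribution to the mean of $f$ is at most $2N_+\int_0^\infty f(b/2\xi_0)\,db=2\pi JN_+\xi_0$.

Using $f\le1$ in the first two groups, we obtain

$$\tau_0\,\dot n\le(4+2\pi J)N_+\lambda+C_1E_Dn/\lambda .$$

Now take $\lambda=\xi_0+2C_1E_Dt/\tau_0$, and use it as the time variable. The inequality becomes

$$\frac{dn}{d\lambda}\le\frac32k\lambda+\frac n{2\lambda},\qquad k=\frac{2(2+\pi J)N_+}{3C_1E_D}.$$

The function $k\lambda^2$ satisfies this with equality, and it exceeds $n$ at $t=0$. Hence $n\le k\lambda^2$, which is (21).

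For a generic sample $N_+\sim N(0)$. For $t\ge t_1$, the ratio of the true relaxation to the prediction (1)–(2) is then at most

$$C\,\big(\xi_0N(0)\big)^{1/2}(t/t_1)^{3/2}.$$

This is small throughout $1\le t/t_1\ll(\xi_0N(0))^{-1/3}$. Thus (2) fails in the exact model, with the original exponential rate, by a factor which diverges as the resonance narrows.

### 4.2 The Exponent

Let $q(t)$ be the expected fraction of molecules which have flipped at least once. No rate exceeds $1/\tau_0$, so $e^{-t/\tau_0}q\le n\le q$.

Fix $\lambda$, and consider the molecules which have never flipped and have $|b_i|\le\lambda$ and $|h_i|\le\lambda$. Each flips at a rate of at least $f(2\lambda/\xi_0)/\tau_0$. By (8), their expected fraction is at least $\mathcal N(\lambda)-\Lambda q$, where $\Lambda=1+C_1E_D/\lambda$. So

$$\tau_0\,\dot q\ge f(2\lambda/\xi_0)\,[\mathcal N(\lambda)-\Lambda q].$$

Integrating, we find for every $\lambda$ and $t$ that

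$$1-M\ge2e^{-t/\tau_0}\,\frac{\mathcal N(\lambda)}\Lambda\Big[1-e^{-\Lambda f(2\lambda/\xi_0)\,t/\tau_0}\Big]. \tag{22}$$

Now let $t_1\le t\le\tau_0$. Suppose that $\mathcal N(\lambda)\ge2N_-\lambda$ for the values of $\lambda$ used below, all of which lie between $\xi_0$ and $E_D$.

**(i) Any line with $f(2)>0$.** Taking $\lambda=\xi_0$ gives $1-M\ge cN_-\xi_0^2/E_D$. Together with (21), this fixes the true scale of the relaxation at any fixed $t/t_1\ge1$. It is $N(0)\xi_0^2/E_D$, in agreement with (16).

**(ii) Power-law wings.** Suppose $f(x)\ge c(1+|x|)^{-\beta}$ with $\beta>1$. Take $\lambda=\xi_0(t/t_1)^{1/(1+\beta)}$. Then $\Lambda f(2\lambda/\xi_0)t/\tau_0$ is bounded below by a positive constant, and $\Lambda\le(1+C_1)E_D/\lambda$. Therefore

$$1-M\ge c\,N_-\frac{\xi_0^2}{E_D}\Big(\frac t{t_1}\Big)^{2/(1+\beta)}. \tag{23}$$

For a Lorentzian line, $\beta=2$, and (21) and (23) give

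$$\frac{1-M(t)}{1-M(t_1)}\ge c\,\frac{N_-}{N_+}\Big(\frac t{t_1}\Big)^{2/3}.$$

The same holds if $t_1$ is replaced by any fixed multiple of it. Since $t/t_1$ ranges up to $E_D/\xi_0$, a square-root law cannot hold even to within constant factors as $\xi_0/E_D\to0$. This conclusion applies to every $\beta<3$. Shape-independence of the exponent 1/2 is thus not a consequence of the dipolar interaction alone.

## 5. Experiments, and Open Problems

The predictions need a large ratio $E_D/\xi_0$. In Fe$_8$ this ratio is estimated to be only about 10 [8], so our asymptotic laws need not conflict with the square roots seen in that material [5,6].

The results of Section 3 also need a large crystal, for two reasons. The resonant layer must be thicker than the spacing of the reversed molecules, which requires a size well above $(E_D/\xi_0)^{4/3}$ lattice constants. The seeds must also exist, which limits $(\xi_*/\xi_0)^\gamma$ to roughly the logarithm of the number of molecules. The bounds of Section 4 need neither condition.

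The most direct test uses a sphere, detuned by a bias $b\gg\xi_0$. According to (12), it should remain almost saturated until the time

$$t_{\rm ign}=\frac{\tau_0\xi_0}{J\kappa E_D}\left|\frac b{\xi_0}\right|^{\gamma+2},$$

and then relax as $[(t-t_{\rm ign})/\tau_Q]^{1/2}$. For the exponential line, the delay is cubic in the detuning. A delay was seen in the simulations of [7], which used a line without wings, and was attributed there to invasion from the surface. The delay found here is a bulk effect, and its field dependence measures the wings of the nuclear line.

The main open problem is the exact exponent of the many-molecule process with exponential wings. Molecules flip where the dipolar field cancels the bias, so the reversed molecules are correlated even when they are dilute. To carry the exponent 5/6 over to that process, one would need to control the chain reaction of Section 3.1 in the presence of these correlations.
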